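\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ktop}{\K^{\mathrm{top}}}
\newcommand{\Kst}{\K^{\mathrm{st}}}
\newcommand{\Kcn}{\K^{\mathrm{cn}}}
\newcommand{\Kcnst}{\K^{\mathrm{cn},\mathrm{st}}}
\newcommand{\Kdef}{\K^{\mathrm{def}}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\ac}{\mathrm{ac}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
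\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Tscr}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Topological $K$-theory of dg algebras via ordinary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
To every complex dg algebra, connective or not, we attach an ordinary algebra
with the same topological $K$-theory and periodic cyclic homology, up to a shift
and trivial terms. This turns Blanc's lattice conjecture and the
noncommutative Quillen--Lichtenbaum question of Antieau and Heller into
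statements about ordinary rings. For a smooth and proper dg algebra, we also
identify connective semi-topological $K$-theory, up to a trivial summand, with
the deformation $K$-theory of the same ring.

\paragraph{Mathematics Subject Classification 2020.}
Primary: 19D55, 16E45. Secondary: 14A22, 19E08, 19L99.
\end{abstract}

\section{Introduction}

Let $\Cscr$ be a $\CC$-linear dg category. Blanc~\cite{blanc} constructs spectra
$\Kst(\Cscr)$ and $\Ktop(\Cscr)=\Kst(\Cscr)[\beta^{-1}]$ together with a natural
Chern character
$$\Ktop(\Cscr)\otimes\CC\rightarrow\HP(\Cscr),$$
where periodic cyclic homology is taken over $\CC$. One says that $\Cscr$ has
the \emph{lattice property} if this map is an equivalence. Blanc's lattice
conjecture predicts that smooth and proper dg categories have this property.
Antieau and Heller~\cite{ah} prove that $\K(\Cscr)/n\simeq\Kst(\Cscr)/n$. They
ask whether, for smooth and proper $\Cscr$, the map
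$\K(\Cscr)/n\rightarrow\Ktop(\Cscr)/n$ is an isomorphism on homotopy groups in
large degrees.

For a connective dg algebra $A$, the lattice property depends only on the
ordinary ring $H^0(A)$, by the nilinvariance theorems of
Goodwillie~\cite{goodwillie} and Konovalov~\cite{konovalov}. Konovalov uses this
to prove the conjecture for proper connective dg algebras. The method does not
reach nonconnective dg algebras, which already arise from projective curves of
positive genus. Levy and Sosnilo~\cite{levy-sosnilo} extend trace methods to
certain nonconnective rings. In other directions, Matsumoto~\cite{matsumoto}
proves a $p$-adic analogue of the conjecture, with refined topological cyclic
homology in place of $K$-theory, and Wei~\cite{wei} proves the
Quillen--Lichtenbaum comparison for coherent sheaves on singular schemes.

We prove two theorems. The first, Theorem~\ref{thm:reduction}, is a reduction to
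ordinary rings that holds for all dg algebras. Replace $A$ by a cofibrant model
and adjoin its differential as a new element. The resulting graded algebra
$\Lambda$ determines an ordinary algebra $L$, and there are cofiber sequences
$$\Ktop(L)\rightarrow\bigoplus_\ZZ\KU\rightarrow\Ktop(A),\qquad
\HP(L)\rightarrow\bigoplus_\ZZ\HP(\CC)\rightarrow\HP(A),$$
compatible with the Chern character. Thus $A$ has the lattice property if and
only if $L$ does, and the question of Antieau and Heller has the same answer
for $A$ and for $L$. As an application, we obtain the lattice property for all
coconnective dg algebras with $H^0=\CC$.

The second, Theorem~\ref{thm:deformation}, says that if $A$ is smooth and proper,
then
$$\Kdef(\Lambda)\simeq\Kcnst(A)\oplus\bigoplus_\ZZ\ku.$$
Here $\Kcnst$ is connective semi-topological $K$-theory. The spectrum $\Kdef$ is
the deformation $K$-theory of Carlsson~\cite{carlsson} and
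Lawson~\cite{lawson}, the group completion of the spaces of finite-dimensional
representations under direct sum. It follows that the Friedlander--Walker
$K$-theory of a smooth projective variety is a summand of the deformation
$K$-theory of a finitely presented graded algebra.

These results fall short of the problems that motivate them: we neither settle
the lattice conjecture nor answer the question of Antieau and Heller.

\section{Adjoining the differential}\label{sec:adjoin}

Gradings are cohomological, modules are left modules, and unadorned tensor
products are over $\CC$.

\begin{definition}
A \emph{cell algebra} is a dg algebra $A=(\CC\langle X\rangle,d)$, free on a set
$X$ of homogeneous elements of arbitrary degrees, together with a \emph{weight}
function $w:X\rightarrow\ZZ_{>0}$ such that each $dx$ is a linear combination of
words of total weight less than $w(x)$.
\end{definition}

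Cell algebras are cofibrant, and every dg algebra is quasi-isomorphic to one:
attach cells in countably many stages, and choose the weights by induction on
the stage. Fix a cell algebra $A$.

\begin{definition}
Let $\Lambda$ be the graded algebra, with no differential, obtained from
$\CC\langle X\rangle$ by adjoining an element $\delta$ of degree $1$ subject to
$$\delta^2=0,\qquad \delta x-(-1)^{|x|}x\delta=dx\quad(x\in X).$$
Let $\Ascr$ be the abelian category of graded $\Lambda$-modules, or
equivalently of dg $A$-modules. We write $M(j)$ for the shift of a dg module, to
distinguish it from the suspension in the derived category $D(\Ascr)$. Let
$$L=\bigoplus_{i,j\in\ZZ}\Hom_\Ascr(\Lambda(i),\Lambda(j))
=\bigoplus_{i,j\in\ZZ}\Lambda^{j-i}.$$
\end{definition}

So $L$ is an ordinary algebra with local units. By $\Perf(L)$ we mean the thick
subcategory of $D(\Ascr)$ generated by the projective objects $\Lambda(j)$, and
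invariants of $L$ are invariants of $\Perf(L)$. Let $\Dscr\subseteq D(\Ascr)$ be
the thick subcategory generated by the objects $A(j)$. Since
$\Lambda=A\oplus A\delta$, there is an exact sequence
\begin{equation}\label{eq:lambda}
0\rightarrow A(-1)\rightarrow\Lambda\rightarrow A\rightarrow0
\end{equation}
in $\Ascr$. Hence $\Perf(L)\subseteq\Dscr$.

Give $A$ the brutal filtration $F^pA=A^{\geq p}$, and let $DF(A)$ be the derived
category of filtered dg $A$-modules. It is compactly generated by the free
modules $P_i$, $i\in\ZZ$, on one generator of degree $0$ and filtration $i$. The
module $P_i$ corepresents $N\mapsto F^iN$. Let $\Bscr$ be the dg category on
these objects, so that
$$\Bscr(P_i,P_j)=A^{\geq i-j}.$$
The unit of $A$ defines closed morphisms $\tau:P_i\rightarrow P_{i+1}$.

\begin{proposition}\label{prop:exact}
There is an equivalence $\Dscr\simeq\Perf(\Bscr)$ sending $A(j)$ to $P_{-j}[j]$,
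and there is an exact sequence of idempotent complete dg categories
$$\Perf(L)\rightarrow\Dscr\rightarrow\Perf(A).$$
\end{proposition}

\begin{proof}
For a bounded below complex $M^\bullet$ in $\Ascr$, let $F^p\Tot M^\bullet$ be
the total complex of $(M^\bullet)^{\geq p}$, where the truncation is in the
internal degree. This bicomplex is bounded below in both directions, so its
total complex is acyclic when $M^\bullet$ is exact. We obtain a functor
$\Tot:D^+(\Ascr)\rightarrow DF(A)$ with $\Tot A(j)=P_{-j}[j]$.

For $M\in\Ascr$, this functor induces a morphism of cohomological
$\delta$-functors
$$\mathrm{Ext}^n_\Ascr(A,M)\rightarrow\Hom_{DF(A)}(P_0,\Tot M[n])=H^n(M^{\geq0}).$$
Both sides vanish for $n<0$, and for $n=0$ the map is the identity of the
cocycles $Z^0M$. If $M$ is injective, then $M\rightarrow\cone(\mathrm{id}_M)$
splits, so $M$ is acyclic and both sides vanish for $n>0$. The map is therefore
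an isomorphism for all $M$ and $n$. Thus $\Tot$ is fully faithful on $\Dscr$,
and its image is $DF(A)^\omega\simeq\Perf(\Bscr)$.

The functor $DF(A)\rightarrow D(A)$ given by $N\mapsto\mathrm{colim}_pF^pN$ has
a fully faithful right adjoint, which equips a module with the constant
filtration. The constant filtered modules form the right orthogonal of the
compact objects $\cone(\tau:P_i\rightarrow P_{i+1})$, so these objects generate
the kernel. The module $\Tot\Lambda$ has a generator $1$ in filtration $0$ and a
generator $\delta$ in filtration $1$, and its differential sends $1$ to
$\delta$. It is thus the fiber of $\tau:P_0\rightarrow P_1$. So the kernel is
generated by the objects $\Tot\Lambda(j)$. Passing to compact objects gives the
exact sequence, by the localization theorem of Thomason and
Neeman~\cite[Theorem~2.1]{neeman}.
\end{proof}

\begin{remark}
The ring $\Lambda$ is a standard device, and Proposition~\ref{prop:exact} is
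close to known results. The equivalence is an instance of Beilinson's comparison
of filtered complexes with complexes of complexes~\cite[Appendix]{beilinson}.
The exact sequence is a form of Positselski's theorem that the derived
categories of the first and second kind agree for cofibrant dg
algebras~\cite[Section~9.4]{positselski}. What we add is the computation of
$\Ktop$ and $\HP$ of the middle term.
\end{remark}

\section{Reduction to ordinary rings}\label{sec:reduction}

We consider presheaves of spectra on affine $\CC$-schemes of finite type.
Topological realization $\Re$ is the colimit-preserving symmetric monoidal
functor on such presheaves that sends $U$ to $\Sigma^\infty_+U(\CC)$. It inverts
$\Aone$-equivalences and \'etale local equivalences, and it depends only on the
restriction of a presheaf to smooth schemes~\cite[Section~3, in particular
Theorem~3.18]{blanc}. By definition,
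$$\Kst(\Cscr)=\Re\,\K(\Cscr\otimes-),\qquad\Kcnst(\Cscr)=\Re\,\Kcn(\Cscr\otimes-),$$
where $\K$ and $\Kcn$ denote nonconnective and connective $K$-theory. For
$\Cscr=\Perf(\CC)$ both spectra are $\ku$~\cite[Section~4]{blanc}.

\begin{lemma}\label{lem:connective}
For every $\Cscr$, we have $\Kcnst(\Cscr)[\beta^{-1}]\simeq\Ktop(\Cscr)$.
\end{lemma}

\begin{proof}
The cofiber of $\Kcnst(\Cscr)\rightarrow\Kst(\Cscr)$ is the realization of the
$\Kcn$-module $M=\tau_{<0}\K(\Cscr\otimes-)$. We have
$M=\mathrm{colim}_n\tau_{\geq-n}M$, and each $\tau_{\geq-n}M$ is a finite
extension of modules over the presheaf of rings $\K_0$. The sheafification of
$\K_0$ is $\ZZ$, so $\Re\,\K_0\simeq H\ZZ$, in which $\beta$ is zero. Hence
$\Re(M)[\beta^{-1}]\simeq0$.
\end{proof}

Let $\Tscr=\bigoplus_\ZZ\Perf(\CC)$, and let $\iota:\Tscr\rightarrow\Dscr$ send
the $j$th generator to $A(j)$. The next proof adapts Quillen's argument for
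filtered rings~\cite[Section~6]{quillen}.

\begin{proposition}\label{prop:K}
For every smooth commutative $\CC$-algebra $R$, the functor $\iota$ induces an
equivalence $\bigoplus_\ZZ\Kcn(R)\simeq\Kcn(\Dscr\otimes R)$. Consequently
$\Ktop(\iota)$ is an equivalence.
\end{proposition}

\begin{proof}
We use that a free algebra $S\langle X\rangle$ over a commutative regular
noetherian ring $S$ is coherent; see~\cite{cll,gersten}. Its global dimension is
at most that of $S$ plus one. Let $\Gscr$ be the category of dg modules over
$A_R=A\otimes R$ that are finitely presented over $R\langle X\rangle$. It is
abelian by coherence.

Let $h$ be a central variable of degree $0$ and weight $1$. If
$dx=\sum_vc_vv$ as a sum of words, put
$$d_hx=\sum_vc_vh^{w(x)-w(v)}v.$$
This defines a dg algebra $A_h=(R[h]\langle X\rangle,d_h)$. Its differential
preserves weights and vanishes modulo $h$, and $x\mapsto h^{w(x)}x$ gives an
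isomorphism $A_h[h^{-1}]\cong A_R[h^{\pm1}]$. Let $\Gscr_h$ be the abelian
category of weight-graded dg $A_h$-modules that are finitely presented over
$R[h]\langle X\rangle$. Let $\Gscr_h^{\mathrm{tor}}$ be the Serre subcategory of
modules killed by a power of $h$. Setting $h=1$ identifies
$\Gscr_h/\Gscr_h^{\mathrm{tor}}$ with $\Gscr$. For essential surjectivity,
homogenize a finite presentation over $\Lambda\otimes R$. Quillen's localization
theorem gives a cofiber sequence
\begin{equation}\label{eq:localization}
\Kcn(\Gscr_h^{\mathrm{tor}})\rightarrow\Kcn(\Gscr_h)\rightarrow\Kcn(\Gscr).
\end{equation}

We first compute the middle term. Every object of $\Gscr_h$ is a quotient of a
finite sum of shifts of $\cone(\mathrm{id}_{A_h})$. By finiteness of global
dimension and the resolution theorem, we may restrict to objects $M$ that are
projective over $R[h]\langle X\rangle$. The weight zero part of this algebra is
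$R$ and its other weights are positive. Forgetting the differential, we
therefore have $M\cong A_h\otimes_RP$ for a finitely generated projective
bigraded $R$-module $P$.

The submodule $M_{\leq m}$ generated by the elements of weight at most $m$ is a
dg submodule, and $M\mapsto M_{\leq m}$ is exact. As a dg module,
$M_{\leq m}/M_{\leq m-1}$ is $A_h\otimes_RP_m$, where $P_m$ is its weight $m$
part, a bounded complex of finitely generated projective $R$-modules. Filtering
$P_m$ by degree and applying additivity, we find that $P\mapsto A_h\otimes_RP$
induces
$$\bigoplus_{\ZZ^2}\Kcn(R)\simeq\Kcn(\Gscr_h),$$
where the summands are indexed by degree and weight.

An object of $\Gscr_h^{\mathrm{tor}}$ has a finite filtration whose quotients
are killed by $h$. On such a quotient the differential is
$R\langle X\rangle$-linear up to sign, so its image is a submodule. By
d\'evissage we may therefore restrict to modules on which both $h$ and the
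differential vanish. These are the finitely presented bigraded
$R\langle X\rangle$-modules. The argument just given shows that
$P\mapsto R\langle X\rangle\otimes_RP$ induces
$\bigoplus_{\ZZ^2}\Kcn(R)\simeq\Kcn(\Gscr_h^{\mathrm{tor}})$.

The module $R\langle X\rangle\otimes_RP$ is the cokernel of the injective map
$h$ on $A_h\otimes_RP$. So the first map of~\eqref{eq:localization} is $1-t$,
where $t$ shifts the weight. It follows that the functors
$P\mapsto A_R(j)\otimes_RP$ induce $\bigoplus_\ZZ\Kcn(R)\simeq\Kcn(\Gscr)$.

It remains to identify $D^b(\Gscr)$ with $\Dscr\otimes R$. Let $\Ascr_R$ be the
category of all graded $\Lambda\otimes R$-modules. Objects of $\Gscr$ have
resolutions by finitely generated free $\Lambda\otimes R$-modules, so
$D^b(\Gscr)\rightarrow D(\Ascr_R)$ is fully faithful. The category $D^b(\Gscr)$
is idempotent complete, and the resolutions and filtrations above show that it
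is generated by the objects $A_R(j)$. Splicing copies of~\eqref{eq:lambda} gives
a resolution of $A$ by finitely generated free modules, whence
$$\mathrm{RHom}_{\Ascr_R}(A_R(i),A_R(j))\simeq\mathrm{RHom}_\Ascr(A(i),A(j))\otimes R.$$
Thus $D^b(\Gscr)\simeq\Dscr\otimes R$, and the Gillet--Waldhausen theorem gives
the first claim. The second follows from Lemma~\ref{lem:connective}, since $\Re$
can be computed on smooth schemes.
\end{proof}

Periodic cyclic homology does not commute with filtered colimits, so in general
it cannot be read off from an increasing filtration. It can be when the
associated graded has Hochschild homology bounded above, as Block observed for
ordinary filtered algebras~\cite{block}. This bound usually fails for $A$, but
it always holds for $\Bscr$.

\begin{proposition}\label{prop:HP}
The map $\HP(\iota)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $C(\Bscr)$ be the Hochschild mixed complex, and let $W_m\subseteq C(\Bscr)$
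be spanned by the tensors of words of total weight at most $m$. This is an
exhaustive filtration by mixed subcomplexes. The bottom step $W_0$ is the mixed
complex of the subcategory of scalar morphisms, which is the linearization of
the poset $\ZZ$. That category is directed, so $\iota$ identifies $C(\Tscr)$
with $W_0$. We must show that $(C(\Bscr)/W_0)^{tS^1}\simeq0$.

Let $\Bscr^\natural$ be the category obtained from $\Bscr$ by setting $d=0$.
Since $d$ lowers weights, $W_m/W_{m-1}$ is the weight $m$ summand of
$C(\Bscr^\natural)$. The derivation of $\Bscr^\natural$ that multiplies a word by
its weight acts on this summand by $m$. By the Cartan homotopy
formula~\cite{goodwillie}, a derivation acts by zero on periodic cyclic
homology, and here the homotopy preserves weights. Hence
$(W_m/W_{m-1})^{tS^1}\simeq0$ for $m>0$, and so $(W_m/W_0)^{tS^1}\simeq0$ for
all $m$.

We claim that $C(\Bscr^\natural)$ has no cohomology in degrees below $-2$. Let
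$S=\CC\langle X\rangle[\tau]$, with $\tau$ central of cohomological degree $0$.
Give $S$ a second grading, by \emph{filtration degree}, in which $x$ has degree
$|x|$ and $\tau$ has degree $-1$. Then $\Bscr^\natural(P_i,P_j)$ is the part of
$S$ of filtration degree $i-j$. Tensoring the two-term bimodule resolutions of
$\CC\langle X\rangle$ and $\CC[\tau]$ gives a resolution of $S$ with terms
$S\otimes V_k\otimes S$, where
$$V_0=\CC,\qquad V_1=\CC X\oplus\CC\tau,\qquad V_2=\CC X\otimes\CC\tau.$$
So $C(\Bscr^\natural)$ is quasi-isomorphic to a complex with three columns,
$k=0,1,2$. The $k$th column is a sum of copies of the filtration degree zero
part of $(S\otimes V_k)[k]$. A monomial in $S\otimes V_k$ has cohomological
degree equal to its filtration degree plus the number of occurrences of $\tau$.
The $k$th column therefore lies in degrees at least $-k$, which proves the
claim.

It follows that each $W_m/W_0$ has cohomology in degrees at least $-2$.
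Homotopy fixed points for $S^1$ commute with filtered colimits of such
complexes, because each cohomology group of the fixed points is computed on a
fixed finite skeleton of $BS^1$. Homotopy orbits commute with all colimits.
Hence
$(C(\Bscr)/W_0)^{tS^1}\simeq\mathrm{colim}_m(W_m/W_0)^{tS^1}\simeq0$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $A$ be a dg algebra over $\CC$, and let $L$ be the ordinary algebra attached
to a cell model of $A$.
\begin{enumerate}
\item[{\rm(i)}] There are cofiber sequences, compatible with the Chern character,
$$\Ktop(L)\rightarrow\bigoplus_\ZZ\KU\rightarrow\Ktop(A),\qquad
\HP(L)\rightarrow\bigoplus_\ZZ\HP(\CC)\rightarrow\HP(A).$$
\item[{\rm(ii)}] The dg algebra $A$ has the lattice property if and only if $L$
does.
\item[{\rm(iii)}] Fix $n\geq1$ and let $Q$ be the fiber of
$\K/n\rightarrow\Ktop/n$. Then $\pi_iQ(A)\cong\pi_{i-1}Q(L)$ for $i\geq2$. In
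particular, $\K/n\rightarrow\Ktop/n$ is an isomorphism in large degrees for $A$
if and only if it is for $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Ktop(\Tscr)\simeq\bigoplus_\ZZ\KU$. We also have
$\HP(\Tscr)\simeq\bigoplus_\ZZ\HP(\CC)$, since the Hochschild homology of
$\Tscr$ is concentrated in degree $0$. Part (i) now follows by applying the
localizing invariants $\Ktop$ and $\HP$ to Proposition~\ref{prop:exact} and using
Propositions~\ref{prop:K} and~\ref{prop:HP}. The Chern character is an
equivalence on the middle terms after tensoring with $\CC$, which gives (ii).

By Proposition~\ref{prop:K} with $R=\CC$, the map
$\K(\Tscr)/n\rightarrow\K(\Dscr)/n$ is an isomorphism on $\pi_i$ for $i\geq1$.
By Suslin's theorem $\K(\CC)/n\simeq\ku/n$, the same is then true of
$\K(\Dscr)/n\rightarrow\Ktop(\Dscr)/n$. So $\pi_iQ(\Dscr)=0$ for $i\geq1$, and
(iii) follows from the cofiber sequence
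$Q(L)\rightarrow Q(\Dscr)\rightarrow Q(A)$.
\end{proof}

The following consequence is a coconnective counterpart of Konovalov's theorem.
It needs no finiteness or formality hypothesis.

\begin{corollary}
If $H^i(A)=0$ for $i<0$ and $H^0(A)=\CC$, then $A$ has the lattice property.
\end{corollary}

\begin{proof}
Start from the free algebra on $H^{>0}(A)$, and repeatedly attach cells along a
basis of the kernel of the map to $H^*(A)$. These attachments create no new
classes in $H^1$, so the kernel always lies in degrees at least $2$. We obtain a
cell model with all generators in positive degrees. Then $\Lambda^0=\CC$ and
$\Lambda^i=0$ for $i<0$, so the objects $\Lambda(j)$ form an infinite full
exceptional collection in $\Perf(L)$. Thus $\Perf(L)$ has the same topological
$K$-theory and mixed complex as $\Tscr$, and it has the lattice property. Apply
Theorem~\ref{thm:reduction}(ii).
\end{proof}

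\section{Comparison with deformation $K$-theory}

Let $A$ be a cell algebra and $R$ a commutative $\CC$-algebra of finite type.
Let $\Rep_A(R)\subseteq D(A\otimes R)$ be the subcategory of modules that are
perfect over $R$. If $A$ is smooth and proper, then
$\Rep_A(R)=\Perf(A\otimes R)$ by~\cite[Lemma~2.8]{tv}. Let $\Escr_A(R)$ be the
exact category of graded $\Lambda\otimes R$-modules that are finitely generated
and projective over $R$. Let $\Escr_A^\ac(R)$ be the subcategory of acyclic
modules. Thus $\Escr_\CC(R)$ is the category of bounded complexes of finitely
generated projective $R$-modules.

\begin{definition}
The \emph{deformation $K$-theory} of the graded algebra $\Lambda$ is
$\Kdef(\Lambda)=\Re\,\K^\oplus(\Escr_A(-))$, where $\K^\oplus$ is direct sum
$K$-theory.
\end{definition}

Suppose that $X$ is finite, so that $\Lambda$ is finitely presented. The presheaf
of groupoids $i\Escr_A$ is then Zariski locally
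$\coprod_v[Z_v/\mathrm{GL}_v]$. Here $v$ ranges over graded dimension vectors,
and $Z_v$ is the affine scheme of $\Lambda$-module structures on a graded vector
space of dimension $v$. Realization preserves finite products and colimits, so
$\Kdef(\Lambda)$ is the group completion of
$\coprod_vZ_v(\CC)_{h\mathrm{GL}_v(\CC)}$. This is the general linear version of
the construction in~\cite{carlsson,lawson}, with an algebra in place of a group.

We begin with a strictification lemma, in the spirit of To\"en and Vaqui\'e's
study of the moduli of objects~\cite{tv}.

\begin{lemma}\label{lem:strict}
The $\infty$-categorical localization of $\Escr_A(R)$ at the quasi-isomorphisms
is $\Rep_A(R)$.
\end{lemma}

\begin{proof}
Take the admissible monomorphisms as cofibrations. Mapping cylinders provide
factorizations, so the localization has finite
colimits~\cite[Proposition~7.5.6]{cisinski}. Its suspension is the shift, so it
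is stable. The functor to $\Rep_A(R)$ is exact and conservative. A full and
conservative exact functor of triangulated categories is faithful. So it
suffices to prove essential surjectivity, and fullness on homotopy categories.

Let $M$ be a dg $A\otimes R$-module that is perfect over $R$. Choose a
quasi-isomorphism $V\rightarrow M$ of complexes of $R$-modules with
$V\in\Escr_\CC(R)$, and let $C\supseteq M$ be its cone. Let $B$ be the dg algebra
of $R$-linear endomorphisms of $C$ that preserve $M$. The restriction
$B\rightarrow\mathrm{End}_R(M)$ is surjective, and its kernel $\Hom_R(V[1],C)$ is
acyclic. As $A$ is cofibrant, its action on $M$ lifts to $B$. This makes
$C/M=V[1]$ an object of $\Escr_A(R)$ equivalent to $M[1]$.

Now let $V,V'\in\Escr_A(R)$, and let $\phi:V\rightarrow V'[1]$ be a morphism in
$D(A\otimes R)$. The kernel $N$ of $A\otimes V\rightarrow V$ is isomorphic to
$A\otimes\CC X\otimes V$ as a graded module. Filtering by the weights of the
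generators shows that $N$ is cofibrant. So $P=\cone(N\rightarrow A\otimes V)$ is
a cofibrant resolution of $V$. The kernel of $P\rightarrow V$ is
$J=\cone(\mathrm{id}_N)$, a projective object in the abelian category of dg
modules. Represent $\phi$ by an extension
$0\rightarrow V'\rightarrow E\rightarrow P\rightarrow0$, and lift
$J\subseteq P$ to $E$. Then
$$0\rightarrow V'\rightarrow E/J\rightarrow V\rightarrow0$$
is an exact sequence in $\Escr_A(R)$ whose boundary map is $\phi$. So $\phi$
comes from the localization.
\end{proof}

The key point is that the $A$-module structures on an acyclic complex form an
affine space.

\begin{proposition}\label{prop:acyclic}
The following maps of presheaves of spectra are $\Aone$-equivalences:
$$\text{\rm(i)}\ \ \Kcn(\Escr^\ac_A)\rightarrow\Kcn(\Escr^\ac_\CC),\qquad\qquad
\text{\rm(ii)}\ \ \K^\oplus(\Escr_A)\rightarrow\Kcn(\Escr_A).$$
\end{proposition}

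\begin{proof}
The $\Aone$-localization of a presheaf is its singular construction. This is a
sifted colimit, so it commutes with $\Omega^\infty$ on connective spectra. It is
therefore enough to show, for each $n$, that the maps of presheaves of groupoids
$iS_n$ in Waldhausen's construction are $\Aone$-equivalences.

(i) An $R$-point of $iS_n\Escr^\ac_\CC$ is a flag
$V_1\subseteq\cdots\subseteq V_n$ of contractible complexes. Such a flag splits.
So the dg algebra $B$ of its $R$-linear flag-preserving endomorphisms is
contractible over $R$, and its formation commutes with base change. The fiber of
$iS_n\Escr^\ac_A$ over this point is the presheaf on $R$-algebras
$$R'\mapsto\Hom_{\mathrm{dga}}(A,B\otimes_RR').$$
Choose an $R$-linear contraction $s$ of $B$, and consider the map
$$\Hom_{\mathrm{dga}}(A,B\otimes_RR')\rightarrow\prod_{x\in X}Z^{|x|}(B\otimes_RR'),
\qquad\phi\mapsto\big(\phi(x)-s\phi(dx)\big)_{x\in X}.$$
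It is a bijection, by induction on the weight. Indeed, once $\phi$ is defined on
the generators of weight less than $w(x)$, the element $\phi(dx)$ is a cocycle
and equals $ds\phi(dx)$. The allowed values of $\phi(x)$ are then exactly the
sums of $s\phi(dx)$ and a cocycle.

The right side is a presheaf of modules, and scalar multiplication gives an
$\Aone$-contraction of it onto $\mathrm{Spec}\,R$. So
$iS_n\Escr^\ac_A\rightarrow iS_n\Escr^\ac_\CC$ is an $\Aone$-equivalence after
pullback to any representable presheaf. Colimits of presheaves are universal, so
it is an $\Aone$-equivalence.

(ii) To a flag $V_1\subseteq\cdots\subseteq V_n$ in $\Escr_A(R)$, associate the
flag
$$\widetilde V_j=\sum_{i\leq j}t^iV_i[t]\subseteq V_n[t]$$
in $\Escr_A(R[t])$. Its fiber at $t=1$ is the given flag, and its fiber at $t=0$
is the split flag with the same graded pieces. Hence
$\mathrm{gr}:iS_n\Escr_A\rightarrow(i\Escr_A)^n$ is an $\Aone$-homotopy
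equivalence. The construction preserves split flags, so the same is true for the
split exact structure. The claim follows by two-out-of-three.
\end{proof}

\begin{theorem}\label{thm:deformation}
For every cell algebra $A$, there is a cartesian square of $\ku$-modules
$$\xymatrix{
\Kdef(\Lambda)\ar[r]\ar[d]&\Re\,\Kcn(\Rep_A)\ar[d]\\
\bigoplus_\ZZ\ku\ar[r]^-{\chi}&\ku,
}$$
in which the vertical maps forget the action and $\chi$ is the alternating sum.
If $A$ is smooth and proper, then
$$\Kdef(\Lambda)\simeq\Kcnst(A)\oplus\bigoplus_\ZZ\ku,\qquad
\Kdef(\Lambda)[\beta^{-1}]\simeq\Ktop(A)\oplus\bigoplus_\ZZ\KU.$$
\end{theorem}

\begin{proof}
The $K$-theory of a saturated Waldhausen category with functorial factorizations
agrees with that of its $\infty$-categorical localization~\cite[Section~7]{bgt}.
So Lemma~\ref{lem:strict} and Waldhausen's fibration
theorem~\cite[Theorem~1.6.4]{waldhausen} give a map of cofiber sequences of
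presheaves
$$\xymatrix{
\Kcn(\Escr_A^\ac)\ar[r]\ar[d]&\Kcn(\Escr_A)\ar[r]\ar[d]&\Kcn(\Rep_A)\ar[d]\\
\Kcn(\Escr_\CC^\ac)\ar[r]&\Kcn(\Escr_\CC)\ar[r]&\Kcn(\Perf).
}$$
By Proposition~\ref{prop:acyclic}(i), the left vertical map becomes an
equivalence after realization, so the right square becomes cartesian. By
Proposition~\ref{prop:acyclic}(ii), $\Re\,\Kcn(\Escr_A)\simeq\Kdef(\Lambda)$. By
additivity, $\Kcn(\Escr_\CC(R))\simeq\bigoplus_\ZZ\Kcn(R)$, and the bottom right
map is the alternating sum. This gives the square.

The map $\chi$ has a section and its fiber is $\bigoplus_\ZZ\ku$, so the same is
true of its pullback. If $A$ is smooth and proper, then
$\Re\,\Kcn(\Rep_A)=\Kcnst(A)$. The last equivalence follows from
Lemma~\ref{lem:connective}.
\end{proof}

\begin{corollary}
If $\Cscr$ is a smooth and proper dg category, then $\Kcnst(\Cscr)$ is a direct
summand of the deformation $K$-theory of a finitely presented graded algebra. In
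particular, this holds for the Friedlander--Walker spectrum
$\K^{\mathrm{sst}}(Y)$ of a smooth projective variety $Y$.
\end{corollary}

\begin{proof}
By~\cite[Corollary~2.13 and Proposition~2.2]{tv}, we have $\Cscr\simeq\Perf(A)$
with $A$ a homotopy retract of a cell algebra $A'$ on finitely many generators.
Then $\Rep_A$ is a retract of $\Rep_{A'}$. Apply the square of
Theorem~\ref{thm:deformation} to $A'$. For the last claim, use the equivalence
$\K^{\mathrm{sst}}(Y)\simeq\Kcnst(\Perf_Y)$ of~\cite[Theorem~2.3]{ah}.
\end{proof}

The proof of Proposition~\ref{prop:K} uses that $R$ is an ordinary regular ring.
If this could be avoided, then Theorem~\ref{thm:reduction} would extend to
tensor products, which is what K\"unneth formulas require.

\begin{question}
Does $\iota$ induce an equivalence
$\bigoplus_\ZZ\Ktop(\Cscr)\simeq\Ktop(\Dscr\otimes\Cscr)$ for every $\CC$-linear
dg category $\Cscr$?
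\end{question}

\begin{thebibliography}{BGT13}

\bibitem[AH18]{ah} B.~Antieau and J.~Heller, \emph{Some remarks on topological
$K$-theory of dg categories}, Proc. Amer. Math. Soc. \textbf{146} (2018),
arXiv:1709.01587.

\bibitem[Be87]{beilinson} A.~Beilinson, \emph{On the derived category of
perverse sheaves}, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 27--41.

\bibitem[Bla16]{blanc} A.~Blanc, \emph{Topological K-theory of complex
noncommutative spaces}, Compos. Math. \textbf{152} (2016), 489--555.

\bibitem[Blo87]{block} J.~Block, \emph{Cyclic homology of filtered algebras},
$K$-Theory \textbf{1} (1987), 515--518.

\bibitem[BGT13]{bgt} A.~Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17}
(2013), 733--838.

\bibitem[Ca03]{carlsson} G.~Carlsson, \emph{Structured stable homotopy theory
and the descent problem for the algebraic $K$-theory of fields}, preprint, 2003.

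\bibitem[CLL73]{cll} K.~G.~Choo, K.~Y.~Lam, and E.~Luft, \emph{On free product
of rings and the coherence property}, Lecture Notes in Math. \textbf{342},
Springer, 1973, 135--143.

\bibitem[Ci19]{cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical
algebra}, Cambridge University Press, 2019.

\bibitem[Ge74]{gersten} S.~M.~Gersten, \emph{$K$-theory of free rings}, Comm.
Algebra \textbf{1} (1974), 39--64.

\bibitem[Go85]{goodwillie} T.~Goodwillie, \emph{Cyclic homology, derivations,
and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem[Ko21]{konovalov} A.~Konovalov, \emph{Nilpotent invariance of
semi-topological K-theory of dg-algebras and the lattice conjecture},
arXiv:2102.01566.

\bibitem[La06]{lawson} T.~Lawson, \emph{The product formula in unitary
deformation $K$-theory}, $K$-Theory \textbf{37} (2006), 395--422.

\bibitem[LS25]{levy-sosnilo} I.~Levy and V.~Sosnilo, \emph{$c$-structures and
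trace methods beyond connective rings}, preprint, 2025.

\bibitem[Ma26]{matsumoto} K.~Matsumoto, \emph{$p$-adic periods of categories},
arXiv:2612.21650.

\bibitem[Ne92]{neeman} A.~Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{25} (1992), 547--566.

\bibitem[Po11]{positselski} L.~Positselski, \emph{Two kinds of derived
categories, Koszul duality, and comodule-contramodule correspondence}, Mem.
Amer. Math. Soc. \textbf{212} (2011), no.~996.

\bibitem[Qu73]{quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I},
Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[TV07]{tv} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in
dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444.

\bibitem[Wa85]{waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces},
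Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem[We26]{wei} C.~Wei, \emph{Algebraic and semi-topological
Quillen--Lichtenbaum comparisons for singular schemes}, arXiv:2604.27373.

\end{thebibliography}
\end{document}
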